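\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,framed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\bD}{\overline{\Delta}}

\title{Are $k+1$ random directions enough?\\
\large A short proof that linear juntas are testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function on $\R^n$ is a \emph{linear $k$-junta} if it factors through the projection onto a subspace of dimension at most $k$. De, Mossel and Neeman proved that linear $k$-juntas of Gaussian surface area at most $s$ can be tested with $\poly(k,s,1/\eps)$ non-adaptive queries. We give a short, self-contained proof of their theorem. Our tester draws $k+1$ Gaussian directions and checks whether the finite differences of the smoothed function along them are almost linearly dependent. The average size of the same finite difference certifies the surface area. The analysis uses no separate surface area tester, no matrix concentration or eigenvalue perturbation, and no theory of sets of finite perimeter.
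\end{abstract}

\section{Introduction}

A property tester queries a function at a few points and decides whether the function has a given property or is far from having it. One of the best understood examples is the property of being a $k$-junta, that is, of depending on only $k$ coordinates of the Boolean cube. This can be tested with a number of queries that does not grow with the dimension~\cite{FKRSS,Blais}.

De, Mossel and Neeman~\cite{DMN19} introduced a version of the problem with no preferred basis. The function $f:\R^n\to\{-1,1\}$ may now depend on any $k$ linear forms, and distances are measured under the Gaussian distribution. Finitely many queries cannot test this property without some regularity, so they also bound the Gaussian surface area of $f$. Their main theorem is the following.

\begin{theorem*}[\cite{DMN19}]
There is a non-adaptive algorithm that makes $\poly(k,s,1/\eps)$ queries to $f:\R^n\to\{-1,1\}$ and distinguishes between two cases:
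\begin{enumerate}
\item $f$ is a linear $k$-junta of surface area at most $s$;
\item $f$ is $\eps$-far from every linear $k$-junta of surface area at most $(1+\eps)s$.
\end{enumerate}
\end{theorem*}

If $f$ is a linear $k$-junta, then any $k+1$ vectors have a nontrivial linear combination along which $f$ is constant. This suggests a very direct test.

\begin{question*}
Does a single random choice of $k+1$ directions suffice to expose a function that is far from every linear $k$-junta?
\end{question*}

For a smoothed version of $f$ the answer is yes, and it leads to a short proof of the theorem, which we give in Section~\ref{sec:test}. Apart from basic probability and calculus, we take for granted only the Hermite expansion (Fact~\ref{fact:hermite}) and the almost-everywhere differentiability of Lipschitz functions. Our aim is simplicity, and we claim no improvement in the query complexity.

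\subsection{Related Work}

\paragraph{Testing linear juntas.}
The proof in~\cite{DMN19} has three stages. It first runs Neeman's surface area tester~\cite{Neeman} as a black box. It then estimates the Gram matrix of the gradients of the smoothed function at many random points, and analyzes its singular values by an induction over stopping times and Weyl's inequality. Finally it reconciles the two resulting approximations of $f$, using smooth approximation of sets of finite perimeter and the co-area formula. A sequel~\cite{DMN21} uses principal component analysis of the gradients, random matrix estimates and a net argument. It obtains a tolerant tester with no slack in the surface area, but makes $k^{\poly(s/\eps)}$ queries. These are the only earlier proofs of testability that we know.

We keep several ideas from~\cite{DMN19}: smoothing by Gaussian noise, isolating the first Hermite level to get at derivatives, passing from derivatives to juntas by a Poincar\'e inequality, and averaging before thresholding.

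\paragraph{Surface area.}
Testing surface area through noise sensitivity, and rounding at a random threshold, are due to Kothari, Nayyeri, O'Donnell and Wu~\cite{KNOW}. Neeman~\cite{Neeman} obtained the factor $1+\eps$ using a sharp pointwise gradient bound of Bakry and Ledoux, which we will not need. Lemma~\ref{lem:rotation} below is the rotation argument of Maurey and Pisier~\cite{Pisier}, and Corollary~\ref{cor:boolean} is a form of Ledoux's inequality~\cite{Ledoux}. Our passage between Lipschitz functions and surface area follows Bobkov and Houdr\'e~\cite{BH}. We include proofs of all of these steps.

\paragraph{Random sketches.}
Finite differences in random directions have been used to recover the relevant subspace of a smooth function~\cite{FSV,CEW}, and Poincar\'e inequalities to bound the error of restricting to it~\cite{ZCPM}. Gaussian sketches are a standard way to find the range or numerical rank of a matrix~\cite{HMT,MN}. Bounding a least singular value by the distance from each column to the span of the others is also standard; see~\cite{RV}. Our contribution is to observe that these elementary tools replace the first two stages of~\cite{DMN19} and shorten the third.

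\subsection{Techniques}

Let $h$ be a slightly smoothed version of $f$. The gradient of $h$ at a random \emph{point} is an awkward random vector, since it is typically tiny away from the boundary of $\{f=1\}$. We instead look at the derivative $\partial_z h$ in a random \emph{direction} $z$, regarded as an element of $L^2$. It is linear in $z$, so it is a Gaussian vector, and a Gaussian vector is unlikely to be much shorter than its root mean square length. This shows that $k+1$ random derivatives are robustly independent unless $h$ is almost constant along some subspace of codimension at most $k$ (Lemma~\ref{lem:directions}).

A two-query finite difference of $f$, averaged over the noise, approximates $\partial_z h$ (Lemma~\ref{lem:difference}). Since $\E|\partial_z h|=\sqrt{2/\pi}\,\E|\nabla h|$, the mean absolute value of that difference also controls $\E|\nabla h|$, with the sharp constant. So the tester can certify that $h$ is close to $f$, has a small gradient, and is almost constant along a subspace of codimension at most $k$. One averaging and thresholding step turns such an $h$ into the required junta (Lemma~\ref{lem:rounding}).

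\section{Preliminaries}

All functions are Borel, and $\gamma$ is the standard Gaussian measure on $\R^n$. In expectations, $x,w,w',z$ are independent with law $\gamma$, and $\E\phi$ means $\E\phi(x)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the norm of $L^2(\gamma)$, and $\Pi_V$ for the orthogonal projection onto $V$. Put
\[
R_\theta(x,w)=x\cos\theta+w\sin\theta,\qquad
\partial_z\phi=\langle\nabla\phi,z\rangle,\qquad
c=\sqrt{2/\pi},
\]
so that $\E|\langle v,z\rangle|=c|v|$ for each $v\in\R^n$.

\begin{definition}
A function is a \emph{linear $k$-junta} if it depends only on $\Pi_Vx$ for some subspace $V$ with $\dim V\le k$. Functions $f,g:\R^n\to\{-1,1\}$ are \emph{$\eps$-far} if $\dist(f,g):=\Pr[f(x)\ne g(x)]\ge\eps$. The \emph{surface area} of $f$ is
\[
\Gamma(f)=\liminf_{r\downarrow0}\frac{\gamma(K_r\setminus K)}{r},
\qquad\text{where } K=f^{-1}(1),\quad K_r=\{y:d(y,K)\le r\}.
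\]
\end{definition}

\begin{fact}[Hermite expansion; {\cite[Chapter 11]{OD}}]\label{fact:hermite}
Each $F\in L^2(\gamma)$ is an orthogonal sum $\sum_{q\ge0}F_q$ with $F_0=\E F$ and $F_1(z)=\langle \E_w[wF(w)],z\rangle$, such that for $0<\alpha<\pi/2$,
\[
\E_wF(R_\alpha(w,z))=\sum_{q\ge0}(\sin\alpha)^qF_q(z)\quad\text{in }L^2(\gamma).
\]
\end{fact}

\subsection{Derivatives and finite differences}\label{sec:diff}

Fix $f:\R^n\to\{-1,1\}$ and angles $0<\alpha\le\beta<\pi/2$. The smoothed function is $h(x)=\E_wf(R_\beta(x,w))$. Differentiating the Gaussian density shows that $h$ is smooth, with the bounded gradient
\begin{equation}\label{eq:gradient}
\nabla h(x)=\cot\beta\cdot\E_w[w\,f(R_\beta(x,w))].
\end{equation}
To approximate $\partial_zh$, we turn the noise $w$ slightly towards $z$. With $\kappa=\sin\alpha\tan\beta$, define
\[
\Delta_z(x,w)=\frac{f\big(R_\beta(x,R_\alpha(w,z))\big)-f\big(R_\beta(x,w)\big)}{\kappa},
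\qquad \bD_z(x)=\E_w\Delta_z(x,w).
\]
Evaluating $\Delta_z(x,w)$ takes two queries.

\begin{lemma}\label{lem:difference}
$\E_z\|\bD_z-\partial_zh\|^2\le(\alpha/\beta)^2$.
\end{lemma}

\begin{proof}
Fix $x$ and apply Fact~\ref{fact:hermite} to $F(w)=f(R_\beta(x,w))$. By~\eqref{eq:gradient}, $F_1(z)=\tan\beta\cdot\partial_zh(x)$. Hence
\[
\bD_z(x)-\partial_zh(x)=\frac1\kappa\sum_{q\ge2}(\sin\alpha)^qF_q(z).
\]
As $\sum_q\|F_q\|^2=1$, the right side has $L^2$ norm in $z$ at most $\sin^2\alpha/\kappa=\sin\alpha/\tan\beta\le\alpha/\beta$. Square and average over $x$.
\end{proof}

\subsection{An inequality for rotations}

The next lemma supplies both the noise sensitivity bound and the Poincar\'e inequality that we need.

\begin{lemma}\label{lem:rotation}
Let $A,B$ be symmetric matrices with $A^2+B^2=I$, and put $X_\theta=Ax+BR_\theta(w,z)$. For every Lipschitz $\phi:\R^n\to\R$ and $\theta\ge0$,
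\[
\E|\phi(X_\theta)-\phi(X_0)|\le c\,\theta\,\E|B\nabla\phi|.
\]
\end{lemma}

\begin{proof}
For each $t$, the vectors $x$, $R_t(w,z)$ and $z_t:=\frac{d}{dt}R_t(w,z)$ are independent with law $\gamma$. So $X_t$ has law $\gamma$ and is independent of $z_t$. Since $\phi$ is differentiable almost everywhere, Fubini's theorem shows that, almost surely, it is differentiable at $X_t$ for almost every $t$. Thus
\[
\phi(X_\theta)-\phi(X_0)=\int_0^\theta\langle B\nabla\phi(X_t),z_t\rangle\,dt,
\]
and the integrand has mean absolute value $c\,\E|B\nabla\phi|$.
\end{proof}

\begin{corollary}\label{cor:boolean}
Let $f:\R^n\to\{-1,1\}$ have finite surface area, let $0\le\sigma\le1$, and put $X_\theta=\sqrt{1-\sigma^2}\,x+\sigma R_\theta(w,z)$. Then $\E|f(X_\theta)-f(X_0)|\le2c\,\theta\sigma\,\Gamma(f)$ for all $\theta\ge0$.
\end{corollary}

\begin{proof}
We may assume that $K=f^{-1}(1)$ is nonempty. Let $p_r=\gamma(K_r\setminus K)$ and $\phi_r(y)=\max\{1-2d(y,K)/r,\,-1\}$. Outside $K_r\setminus K$, the function $\phi_r$ equals $f$. It is therefore at a maximum or a minimum there, and its gradient vanishes wherever it exists. So $\E|f-\phi_r|\le2p_r$ and $\E|\nabla\phi_r|\le2p_r/r$. Lemma~\ref{lem:rotation} with $B=\sigma I$ gives
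\[
\E|f(X_\theta)-f(X_0)|\le4p_r+2c\,\theta\sigma\,p_r/r.
\]
Let $r\to0$ along a sequence on which $p_r/r\to\Gamma(f)$.
\end{proof}

\section{Algorithm to test linear $k$-juntas}\label{sec:test}

We now prove the main theorem in the following explicit form. We take $0<\eps\le1/2$, since every function is within distance $1/2$ of a constant, and constants are linear juntas of surface area $0$.

\begin{theorem}\label{thm:main}
There is a non-adaptive algorithm that, given $k$, $s$ and $\eps$, makes $O\big((k+1)^{19}(s+1)^8\eps^{-32}\big)$ queries to $f:\R^n\to\{-1,1\}$ and has the following guarantee.
\begin{enumerate}
\item If $f$ is a linear $k$-junta with $\Gamma(f)\le s$, it accepts with probability at least $0.9$.
\item If $f$ is $\eps$-far from every linear $k$-junta $g$ with $\Gamma(g)\le(1+\eps)s$, it rejects with probability at least $0.9$.
\end{enumerate}
\end{theorem}

For $s\ge\eps/2$ the algorithm is \textsf{Test-directions}, shown in Figure~\ref{fig:test}. For smaller $s$ it will be enough to test whether $f$ is nearly constant.

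\begin{figure}[htb]
\begin{framed}
\small
\noindent\underline{\textsf{Inputs}}\quad rank $k$, surface area $s\ge\eps/2$, error $\eps$.

\medskip
\noindent\underline{\textsf{Parameters}}\quad ($\kappa$ and $\Delta$ are as in Section~\ref{sec:diff})
\[
m=k+1,\quad \beta=\frac{\eps^2}{32s},\quad \delta=\frac{\eps^2}{10^4m^2},\quad \alpha=\delta\beta,\quad
N=\Big\lceil100(m^2+2)\Big(\frac{2}{\kappa\delta}\Big)^4\Big\rceil.
\]
\noindent\underline{\textsf{Testing algorithm}}
\begin{enumerate}
\item Draw independent directions $z_1,\dots,z_m\sim\gamma$, and keep them fixed.
\item Using $N$ independent samples of $(x,w,w',z)$, compute the empirical versions $\hat a,\hat b,\hat G_{ij}$ of
\[
a=\E|f(x)-f(R_\beta(x,w))|,\qquad b=\E|\Delta_z(x,w)|,\qquad
G_{ij}=\E[\Delta_{z_i}(x,w)\Delta_{z_j}(x,w')].
\]
\item Accept if and only if all three conditions hold:
\begin{enumerate}
\item $\hat a\le\eps^2/8$;
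\item $\hat b\le2cs+\delta$;
\item $u^T\hat Gu\le101m\delta^2$ for some unit vector $u\in\R^m$.
\end{enumerate}
\end{enumerate}
\end{framed}
\caption{The algorithm \textsf{Test-directions}.}
\label{fig:test}
\end{figure}

Soundness rests on two lemmas, which we prove after the theorem. In both, $h:\R^n\to[-1,1]$ may be any $C^1$ function with bounded gradient. The first lists three ways in which a function can be far from the class, one for each condition in Step~3.

\begin{lemma}\label{lem:rounding}
Let $s>0$, and let $f:\R^n\to\{-1,1\}$ be $\eps$-far from every linear $k$-junta of surface area at most $(1+\eps)s$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\E|f-h|>\eps^2/4$;
\item[(b)] $\E|\nabla h|>(2+\eps)s$;
\item[(c)] $\E|\Pi_W\nabla h|>\eps^2/8$ for every subspace $W$ of codimension at most $k$.
\end{enumerate}
\end{lemma}

The second says that $k+1$ random directions detect alternative (c).

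\begin{lemma}\label{lem:directions}
Suppose $\E|\Pi_W\nabla h|\ge\tau>0$ for every subspace $W$ of codimension at most $k$. Let $m=k+1$, and let $z_1,\dots,z_m\sim\gamma$ be independent. Then for every $r>0$,
\[
\Pr\Big[\min_{|u|=1}\Big\|\sum_iu_i\,\partial_{z_i}h\Big\|\le r\Big]\le\frac{2m^{3/2}r}{\tau}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $s<\eps/2$, and let $p=\Pr[f(w)\ne f(z)]$. In case~1, Corollary~\ref{cor:boolean} with $\sigma=1$ and $\theta=\pi/2$ gives $p\le\sqrt{\pi/2}\,s<0.7\eps$. In case~2, $f$ is $\eps$-far from both constants, so $p\ge\eps$. Sampling $O(\eps^{-2})$ pairs separates the two cases.

Now let $s\ge\eps/2$, so that $\alpha\le\beta\le\eps/16$, and run \textsf{Test-directions}. It makes $O(mN)$ non-adaptive queries. Since $\kappa\ge\delta\beta^2/2$, this is $O(m^{19}s^8\eps^{-32})$. Let $h$ be the smoothed function of Section~\ref{sec:diff}.

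\medskip\noindent\emph{A good event.}
Given the $z_i$, each of the $m^2+2$ estimates is the mean of $N$ independent variables of absolute value at most $(2/\kappa)^2$. By Chebyshev's inequality, all the estimates are accurate to within $\delta^2$ with probability at least $0.99$. By Lemma~\ref{lem:difference} and Markov's inequality,
$\sum_i\|\bD_{z_i}-\partial_{z_i}h\|^2\le100m\delta^2$ with probability at least $0.99$. Call the intersection of these two events $\mathcal E$.

Because $w$ and $w'$ are independent, $G$ is the Gram matrix of $\bD_{z_1},\dots,\bD_{z_m}$ in $L^2(\gamma)$. So on $\mathcal E$, Cauchy--Schwarz gives, for every unit vector $u$,
\begin{equation}\label{eq:good}
\bigg|u^T\hat Gu-\Big\|\sum_iu_i\bD_{z_i}\Big\|^2\bigg|\le m\delta^2,
\qquad
\Big\|\sum_iu_i\bD_{z_i}-\sum_iu_i\,\partial_{z_i}h\Big\|\le10\sqrt m\,\delta.
\end{equation}

\noindent\emph{Completeness.}
Let $f$ depend only on $\Pi_Vx$, with $\dim V\le k$ and $\Gamma(f)\le s$. Corollary~\ref{cor:boolean}, with $(\sigma,\theta)=(1,\beta)$ and then $(\sin\beta,\alpha)$, gives
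\[
a\le2c\beta s\le\frac{\eps^2}{16},\qquad
b\le\frac{2c\,\alpha s\sin\beta}{\kappa}=2cs\cdot\frac{\alpha\cos\beta}{\sin\alpha}\le2cs,
\]
where we used $\sin\alpha\ge\alpha\cos\alpha\ge\alpha\cos\beta$. So conditions (a) and (b) of Step~3 hold on $\mathcal E$. Next, $h$ also depends only on $\Pi_Vx$. Since $m>\dim V$, some unit vector $u$ has $\sum_iu_iz_i\perp V$, and then $\sum_iu_i\,\partial_{z_i}h=0$. By~\eqref{eq:good}, condition (c) holds on $\mathcal E$. The algorithm accepts with probability at least $0.98$.

\medskip\noindent\emph{Soundness.}
Let $f$ be as in case~2, and consider the three alternatives of Lemma~\ref{lem:rounding}.
\begin{enumerate}
\item[(a)] By Jensen's inequality, $a\ge\E|f-h|>\eps^2/4$. So condition (a) fails on $\mathcal E$.
\item[(b)] By Jensen's inequality and Lemma~\ref{lem:difference},
\[
b\ge\E|\bD_z(x)|\ge\E|\partial_zh(x)|-\delta=c\,\E|\nabla h|-\delta>2cs+2\delta,
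\]
because $c\eps s\ge c\eps^2/2\ge3\delta$. So condition (b) fails on $\mathcal E$.
\item[(c)] If $\mathcal E$ and condition (c) both hold, then~\eqref{eq:good} gives a unit vector $u$ with
\[
\Big\|\sum_iu_i\,\partial_{z_i}h\Big\|\le(\sqrt{102}+10)\sqrt m\,\delta\le21\sqrt m\,\delta.
\]
By Lemma~\ref{lem:directions} with $\tau=\eps^2/8$, this has probability at most $336m^2\delta/\eps^2<0.04$.
\end{enumerate}
In each case the algorithm accepts with probability at most $0.02+0.04<0.1$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:directions}]
A unit vector $u$ has a coordinate with $|u_j|\ge m^{-1/2}$. So on the event in question, some $\partial_{z_j}h$ is within $\rho=r\sqrt m$ of the span of the other $k$ derivatives. By symmetry and a union bound, it suffices to show that this has probability at most $2\rho/\tau$ for $j=m$.

Condition on $z_1,\dots,z_k$, and let $S\subset L^2(\gamma)$ be the span of $\partial_{z_1}h,\dots,\partial_{z_k}h$. The squared distance $Q(z)$ from $\partial_zh$ to $S$ is a positive semidefinite quadratic form in $z$. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues. The subspace $W=\{z:\partial_zh\perp S\}$ has codimension at most $k$, and $Q(z)=\|\partial_zh\|^2$ on $W$. Summing over an orthonormal basis of $W$ gives
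\[
\sum_i\lambda_i=\operatorname{tr}Q\ge\E|\Pi_W\nabla h|^2\ge\tau^2.
\]
By Markov's inequality and a Gaussian integral,
\[
\Pr[Q(z_m)\le\rho^2]\le\sqrt e\;\E e^{-Q(z_m)/(2\rho^2)}
=\sqrt e\prod_i\Big(1+\frac{\lambda_i}{\rho^2}\Big)^{-1/2}
\le\sqrt e\Big(\sum_i\frac{\lambda_i}{\rho^2}\Big)^{-1/2}\le\frac{2\rho}{\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Suppose that all three alternatives fail, and let $W$ witness the failure of (c). Put $V=W^\perp$ and
\[
\phi(x)=\E_zh(\Pi_Vx+\Pi_Wz).
\]
This is a $C^1$ linear $k$-junta with values in $[-1,1]$ and bounded gradient. Jensen's inequality gives $\E|\nabla\phi|\le\E|\nabla h|\le(2+\eps)s$. Together with Lemma~\ref{lem:rotation} for $A=\Pi_V$, $B=\Pi_W$ and $\theta=\pi/2$, it also gives
\[
\E|h-\phi|\le\E\big|h(\Pi_Vx+\Pi_Ww)-h(\Pi_Vx+\Pi_Wz)\big|\le\sqrt{\pi/2}\;\E|\Pi_W\nabla h|\le\eps^2/4.
\]
Hence $\E|f-\phi|\le\eps^2/2$.

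For $t\in[-1,1]$, let $g_t$ equal $1$ on $\{\phi\ge t\}$ and $-1$ elsewhere. Each $g_t$ is a linear $k$-junta. For fixed $x$, the set of $t$ with $g_t(x)\ne f(x)$ has length $|f(x)-\phi(x)|$, so
\begin{equation}\label{eq:distance}
\int_{-1}^1\dist(f,g_t)\,dt=\E|f-\phi|\le\eps^2/2.
\end{equation}
To bound the surface area, let $\phi_j(x)=\max_{|y-x|\le1/j}\phi(y)$. The closed $1/j$-neighborhood of $\{\phi\ge t\}$ is $\{\phi_j\ge t\}$. Therefore
\[
\Gamma(g_t)\le L(t):=\liminf_{j\to\infty}\,j\,\gamma\{\phi<t\le\phi_j\}.
\]
The functions $j(\phi_j-\phi)$ are uniformly bounded and converge pointwise to $|\nabla\phi|$. By Fatou's lemma and bounded convergence,
\begin{equation}\label{eq:area}
\int_{-1}^1L(t)\,dt\le\lim_{j\to\infty}j\,\E[\phi_j-\phi]=\E|\nabla\phi|\le(2+\eps)s.
\end{equation}
By~\eqref{eq:distance} and~\eqref{eq:area}, the average over $t\in[-1,1]$ of
\[
\frac{L(t)}{s}+\frac{2\,\dist(f,g_t)}{\eps}
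\]
is at most $(1+\eps/2)+\eps/2=1+\eps$. Choose a $t$ at which this sum is at most $1+\eps$. Then $\Gamma(g_t)\le(1+\eps)s$ and $\dist(f,g_t)\le\eps(1+\eps)/2<\eps$, contradicting the hypothesis on $f$.
\end{proof}

\end{document}
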